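\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathcal O}
\newcommand{\eee}{\mathcal E}
\newcommand{\ww}{\mathcal W}
\newcommand{\kk}{\mathcal K}
\newcommand{\M}[1]{\mathrm{#1}}
\newcommand{\db}{\bar\partial}
\newcommand{\lt}{\otimes^{\mathbb L}}
\newcommand{\End}{\mathcal E\!nd}
\newcommand{\Hom}{\mathcal H\!om}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Variation of the determinant bundle]{A direct proof of the variation formula for the holomorphic determinant bundle}
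\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Grivaux's formula in Deligne cohomology for the variation of the determinant of the cohomology under a deformation of the vector bundle. No Riemann--Roch or index theorem is used. We also show that the uniqueness assertion attached to this formula needs a separation hypothesis when the base is not compact.
\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck--Riemann--Roch theorem \cite{BS} computes the Chern character of a direct image. Its algebraic proof depends on projective embeddings, so other methods are needed for abstract complex manifolds. The basic result in that setting is due to O'Brian, Toledo and Tong:

\begin{theorem}[\cite{OTT}]\label{ott}
The Grothendieck--Riemann--Roch formula holds in Hodge cohomology for every proper holomorphic map between complex manifolds and every coherent sheaf on its source.
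\end{theorem}

The original proof rests on the calculus of twisting cochains. Later approaches go through Hochschild homology and duality \cite{KS}, \cite{G2}, or through condensed mathematics \cite{CS}. For the determinant of the cohomology, analytic methods give finer information: see \cite{Q}, \cite{BGS} for locally K\"ahler fibrations and \cite{B} in general. In Deligne cohomology, Grivaux proved the formula for projective morphisms of compact manifolds \cite{G1}. For arbitrary proper submersions, he then showed that the two sides of its component of degree two have the same variation when the bundle is deformed \cite[Theorem 1.3]{G3}. This is the result that we reprove.

\begin{theorem}\label{main}
Consider a proper holomorphic submersion $f\colon X\to Y$ of complex manifolds and a holomorphic vector bundle $\eee$ on $X\times\Delta$, where $\Delta$ is the unit disc. Write $\eee_t=\eee_{|X\times\{t\}}$ and
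\[
\lambda_t=\det \M Rf_*\eee_t\in\Pic(Y),\qquad
r_t=[f_*\{\M{ch}^{\M D}(\eee_t)\,\M{td}^{\M D}(\M T_{X/Y})\}]^{(2)}\in \M H^2_{\M D}(Y,\Q(1)).
\]
\begin{enumerate}
\item[(i)] There is an analytic curve $\alpha\colon\Delta\to\Pic^0(Y)$ such that
\begin{equation}\label{char}
\alpha(0)=0\quad\text{and}\quad \M c_1^{\M D}(\alpha(t))=r_t-r_0\ \text{ for all }t,
\end{equation}
and such that $\lambda_s-\lambda_t=\alpha(s)-\alpha(t)$ in $\Pic(Y)$ for all $s,t$. Hence $\M c_1^{\M D}(\lambda_t)-r_t$ does not depend on $t$.
\item[(ii)] If $\M H^1(Y,\oo_Y)$ is Hausdorff, for instance if $Y$ is compact, then $\alpha$ is the only analytic curve satisfying \eqref{char}. For arbitrary $Y$, it is the only one modulo the image of the closure of zero in $\M H^1(Y,\oo_Y)$.
\end{enumerate}
\end{theorem}

In \cite{G3}, uniqueness is asserted with no condition on $Y$. This is the only difference between the two statements, and it cannot be avoided:

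\begin{theorem}\label{second}
There are a complex manifold $Y$ and a line bundle on $Y\times\Delta$ which is trivial on $Y\times\{t\}$ for $t\neq0$ and has order exactly two on $Y\times\{0\}$. For this bundle and $f=\M{id}_Y$, two distinct analytic curves satisfy \eqref{char}.
\end{theorem}

The corresponding Deligne class on $Y\times\Delta$ does determine $\alpha$ for every $Y$: see \eqref{explicit}.

\medskip
Theorem \ref{main} contains the Hirzebruch--Riemann--Roch formula for all compact complex manifolds, as the product families of \S\ref{pf} show. Any proof must therefore supply a statement of this type. The proof in \cite{G3} imports Theorem \ref{ott} twice, for $f\times\M{id}_\Delta$ and for immersions. Teleman's formula for the variation in unitary flat directions \cite{Te} imports Bismut's theorem \cite{B}.

The simplification offered here is to replace these imports by one elementary computation. The derivative of $\lambda_t$ is a trace, hence the integral of a kernel over the diagonal. A suitable smooth kernel is given by the formula
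\[
(1-[\db,H])^{n+1}\,\delta,
\]
where $\delta$ is the current of the diagonal, $n$ is the dimension of the fibres, and $H$ is a fixed convolution operator on $\C^n$ commuting with $\M U(n)$. By symmetry alone, the restriction of this kernel to the diagonal is a universal polynomial in Atiyah classes. Apart from the formal properties of determinants and Deligne classes, the inputs are Grauert's coherence theorem, the first fundamental theorem of invariant theory, and the independence of Chern numbers. We need no duality theorem, no heat kernel and no Chern classes of coherent sheaves.

Several of the ideas are borrowed. Differentiating a Deligne class on $Y\times\Delta$ is the idea of \cite{G3}. Computing the class of the diagonal from a local parametrix by invariant theory is the method of Toledo and Tong \cite{TT}, reviewed in \cite{GTZ}. Theirs is the closest argument to ours, and the formula above takes the place of their \v Cech parametrix. Regularization by convolution goes back to de Rham \cite{dR}. Smooth families of holomorphic charts are used in \cite{K}, and a related perturbation series appears in \cite{Yu}. The weight argument and the evaluation on examples follow the pattern of Gilkey's theorem as presented in \cite{ABP}.

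\medskip
In \S\ref{det} we express the derivative of a determinant bundle as a trace, and in \S\ref{diag} we compute this trace. Deligne cohomology and analytic curves are treated in \S\ref{del}. Both theorems are proved in \S\ref{pf}.

\section{Holomorphic determinant bundles}\label{det}

We may assume that $X$ and $Y$ are connected. Put
\[
M=X\times\Delta,\quad S=Y\times\Delta,\quad g=f\times\M{id}\colon M\to S,\quad T=\M T_{M/S},\quad \omega=\det T^*,
\]
and let $n$ be the rank of $T$. The symbol $\pm$ denotes a sign which depends only on degrees and conventions. These signs will play no role, because all constants are fixed in \S\ref{pf} by examples.

A complex $P$ on $S$ is perfect if it is locally quasi-isomorphic to a bounded complex $L$ of free modules of finite rank. Its determinant \cite{KM} is a line bundle, locally equal to $\bigotimes_i(\det L^i)^{(-1)^i}$ and compatible with derived pullback. Where the sheaves $\mathcal H^i(P)$ are locally free, it is canonically the alternating product of their determinants. The trace $\M R\End\,P\simeq P\lt P^\vee\to\oo_S$ is given locally by the supertrace of $L$, denoted by $\str$.

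If $\mathcal V$ is a vector bundle on $M$, then $\M Rg_*\mathcal V$ has bounded coherent cohomology by Grauert's theorem \cite{Gra}, so it is perfect. The Koszul complex of local coordinates at $s\in S$ pulls back to a resolution of $\oo_{M_s}$, whence $\M Rg_*\mathcal V\lt\C_s\simeq\M R\Gamma(M_s,\mathcal V)$. By Nakayama's lemma, a morphism of perfect complexes is an isomorphism if it is one on all derived fibres. Thus $\M Rg_*\mathcal V$ commutes with base change to any complex manifold. In particular, the line bundle
\[
\lambda=\det\M Rg_*\eee
\]
restricts to $\lambda_t$ on $Y\times\{t\}$.

\medskip
A \emph{$t$-connection} on an $\oo$-module over $S$ or $M$ is a $\C$-linear endomorphism $\nabla$ such that $\nabla(ha)=(\partial_th)a+h\nabla a$ for $h\in\oo$. It amounts to a splitting of the extension of the module by itself given by first jets in $t$, so every injective module has one.

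If the terms of a complex $C$ carry $t$-connections, then $[d,\nabla]$ is an $\oo$-linear cocycle. We write $\kappa(C)\in\M{Ext}^1(C,C)$ for its class. For a chain map $i\colon L\to C$ between two such complexes, $\nabla i-i\nabla_L$ is $\oo$-linear and
\begin{equation}\label{nat}
[d,\nabla i-i\nabla_L]=[d,\nabla]\,i-i\,[d,\nabla_L].
\end{equation}
Hence $\kappa$ is well defined on the bounded derived category.

A smooth connection of type $(1,0)$ on $\eee$ gives a $t$-connection on the Dolbeault complex of $\eee$, and also on the direct image of this complex. It follows that $\kappa(\eee)\in\M H^1(M,\End\,\eee)$ is, up to sign, the contraction of the Atiyah class of $\eee$ with $\partial/\partial t$, and that
\begin{equation}\label{push}
\kappa(\M Rg_*\eee)=\M Rg_*\,\kappa(\eee).
\end{equation}

Let $\partial_t\colon\Pic(S)\to\M H^1(S,\oo_S)$ be induced by $h\mapsto\partial_t\log h$. The next lemma is Jacobi's formula for the derivative of a determinant. It is known in much greater generality \cite{LO}; on a manifold it can be checked at generic points.

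\begin{lemma}\label{jacobi}
For a bounded perfect complex $P$ on $S$, we have $\partial_t(\det P)=\pm\tr\kappa(P)$.
\end{lemma}

\begin{proof}
Choose injective resolutions $C$ of $P$ and $I$ of $\oo_S$, a chain map $\tau\colon\End^\bullet C\to I$ representing the trace, and a $t$-connection $\nabla$ on $C$. Then $\tau([d,\nabla])$ represents $\tr\kappa(P)$. We construct local primitives of this cocycle.

On a small open set, take a quasi-isomorphism $i\colon L\to C$, where $L$ is a bounded complex of free modules with given finite bases. The bases define a generator $e$ of $\det P$ and a $t$-connection $\nabla_L$ which kills them. Let $\kk$ be the complex
\[
\kk^j=\End^jC\oplus\End^jL\oplus\Hom^{j-1}(L,C),\qquad d(a,b,h)=(da,\,db,\,ai-ib-dh).
\]
Its first two projections are quasi-isomorphisms. By the local description of the trace, the chain map $(a,b,h)\mapsto\tau(a)-\str b$ from $\kk$ to $I$ vanishes in the derived category, so it has the form $d\sigma+\sigma d$. By \eqref{nat},
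\[
c=([d,\nabla],\,[d,\nabla_L],\,\nabla i-i\nabla_L)
\]
is a $1$-cocycle of $\kk$. Since $\str$ vanishes in degree one, the section $\psi=\sigma(c)$ of $I^0$ satisfies $d\psi=\tau([d,\nabla])$.

On a dense open set the sheaves $\mathcal H^j(P)$ are locally free. There $P$ is locally a sum of shifted free modules, so $\kappa(P)$ vanishes locally and we can write $c=d(a,b,h)$ near any point. This equation says that $\nabla'=\nabla-a$ and $\nabla_L-b$ commute with $d$ and correspond under $i$ up to homotopy. They thus induce the same $t$-connection on cohomology, and the resulting one on $\det P$ satisfies $\nabla'e=-(\str b)\,e$. As $I^{-1}=0$,
\[
\psi=\tau(a)-\str b=\tau(\nabla-\nabla')+\nabla'e/e.
\]
The last expression is the same for all $t$-connections $\nabla'$ on $C$ commuting with $d$, because the trace of a chain endomorphism is its supertrace on cohomology.

For two local models we therefore have $\psi_2-\psi_1=\partial_t\log(e_2/e_1)$ on a dense open subset of their common domain. Both sides are holomorphic, since $d\psi_1=d\psi_2$, so the equality holds on the whole domain. The left side is a \v Cech cocycle for $\pm\tr\kappa(P)$, and the right side is one for $\partial_t(\det P)$.
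\end{proof}

\section{The class of the diagonal}\label{diag}

Let $p(x,w)=x$ and $q(x,w)=w$ be the projections of $M\times_SM$, and put $\ww=\eee^*\otimes\omega$. Integration on the diagonal, tensored with $1_\eee$, defines a $\db$-closed $(0,n)$-current $\delta$ with values in $p^*\eee\otimes q^*\ww$. It is the kernel of the identity of the Dolbeault complex of $\eee$. Let $\mu$ be its cohomology class, and let
\[
\mu_{|M}\in\M H^n(M,\End\,\eee\otimes\omega)
\]
be the restriction of $\mu$ to the diagonal. We start with the usual Lefschetz argument.

\begin{lemma}\label{lef}
For $\kappa\in\M H^1(M,\End\,\eee)$, we have $\tr(\M Rg_*\kappa)=\pm\int_{M/S}\tr(\kappa\cdot\mu_{|M})$ in $\M H^1(S,\oo_S)$.
\end{lemma}

\begin{proof}
Put $P=\M Rg_*\eee$ and $P'=\M Rg_*\ww[n]$. Base change along $g$ and the projection formula identify $P\lt P'$ with the derived direct image on $S$ of $p^*\eee\otimes q^*\ww[n]$. So $\mu$ is a morphism $\oo_S\to P\lt P'$. Restriction to the diagonal, followed by the trace of $\eee$ and fibre integration, is a pairing $b\colon P\lt P'\to\oo_S$. It induces $b'\colon P'\to P^\vee$.

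The endomorphism of $P$ corresponding to $(1\otimes b')\mu\colon\oo_S\to P\lt P^\vee$ is the operator with kernel $\mu$, which is $\pm\M{id}$. By the definition of the trace, $\tr(\M Rg_*\kappa)=\pm\,b\circ(\M Rg_*\kappa\otimes1)\circ\mu$, as required.
\end{proof}

For a vector bundle $\mathcal V$ on $M$, let $\at\mathcal V\in\M H^1(M,T^*\otimes\End\,\mathcal V)$ be its relative Atiyah class. It is represented by $\db\theta$, where $\theta$ is the matrix in holomorphic frames of any smooth $(1,0)$-connection along the fibres of $g$. We give $\tr(\at T)^k$ the weight $k$.

\begin{proposition}\label{local}
There are polynomials $Q_0,\dots,Q_n$ in the classes $\tr(\at T)^k$, with $Q_j$ of weight $j$ and with complex coefficients depending only on $n$, such that
\[
\mu_{|M}=\sum_{j=0}^nQ_j\cdot(\at\eee)^{n-j}.
\]
\end{proposition}

\begin{proof}
For $n=0$ we have $\mu_{|M}=1_\eee$. Assume $n\geq1$.

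\smallskip
\emph{Step 1: coordinates near the diagonal.} Patch local fibre coordinates, and local frames of $\ww$, by a partition of unity in the variable $x$ alone. Near the diagonal this gives a vector $z(x,w)\in T_x$ and an isomorphism $\phi(x,w)\colon\ww_w\to\ww_x$, both smooth in $(x,w)$ and holomorphic in $w$. In holomorphic coordinates and frames,
\[
z=(w-x)+\tfrac12\Gamma_x(w-x,w-x)+\cdots,\qquad \phi=1+\theta_x(w-x)+\cdots.
\]
Here $\theta$ is the matrix of the connection $\xi\mapsto\partial_w(\phi\,\xi(w))_{|w=x}$ on $\ww$, and $\Gamma$ is the matrix of the connection on $T$ defined in the same way by $\partial_wz$. So $R=\db\Gamma$ and $F=\db\theta$ represent $\at T$ and $\at\ww$. Note that $R^i_{jk}$ is symmetric in $j,k$.

Choose a hermitian metric on $T$ large enough for $z$ to identify a neighbourhood $U$ of the diagonal with the bundle of open unit balls. In a local unitary frame, let $\gamma'$ and $\gamma''$ be the $(1,0)$ and $(0,1)$ parts of the matrix of the Chern connection. Define on $U$
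\[
\zeta=\db\bar z+\overline{\gamma'}\,\bar z,\qquad v=\db z+\gamma''z,\qquad m=-(\db\phi)\phi^{-1}.
\]
Under a change of unitary frame, $\zeta$ transforms like $\bar z$ and $v$ like $z$. As the curvature has type $(1,1)$, we have $\db\zeta=-\overline{\gamma'}\wedge\zeta$. Since $z$ and $\phi$ are holomorphic in $w$, the forms $v$ and $m$ are combinations of $(0,1)$-forms pulled back by $p$, with coefficients holomorphic in $z$. Their expansions begin with
\begin{equation}\label{taylor}
v=\tfrac12R(z,z)+O(|z|^3),\qquad m=-F(z)+O(|z|^2).
\end{equation}

The form $\zeta_i$ restricts to $d\bar z_i$ on the fibres of $p$. Using the $\zeta_i$ and $\phi$, we can thus view a $(0,\bullet)$-form on $U$ with values in $p^*\eee\otimes q^*\ww$ as a $(0,\bullet)$-form on $M$ whose values at $x$ are $(n,\bullet)$-forms on the ball of $T_x$, with coefficients in $\eee_x\otimes\eee_x^*$. The same applies to currents depending smoothly on $x$. In these terms $\delta=\delta_0\otimes1_\eee$, where $\delta_0$ is the Dirac $(n,n)$-current at the origin. The chain rule gives
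\[
\db=\nabla''+\db_z+A,\qquad \db_z=\sum_i\zeta_i\frac{\partial}{\partial\bar z_i},\qquad A=\sum_iv_i\frac{\partial}{\partial z_i}+m.
\]
Here $m$ acts on $\eee_x^*$ through $\End\,\ww=\End\,\eee^*$, and $\nabla''$ collects $\db_x$ and the terms in $\gamma''$ and $\overline{\gamma'}$. Since the connection is unitary, these terms are infinitesimal unitary rotations of the ball, multiplied by $(0,1)$-forms on $M$.

\smallskip
\emph{Step 2: smoothing.} Fix $\varepsilon<1/(n+1)$. Let $G$ be the product of a radial fundamental solution of $\sum_i\partial^2/\partial z_i\partial\bar z_i$ on $\C^n$ with a radial cut-off function, equal to $1$ near $0$ and supported in $|z|\leq\varepsilon$. On currents on $\C^n$, put
\[
H=\sum_i\frac{\partial}{\partial\zeta_i}\frac{\partial}{\partial z_i}\circ(G\,*\,\cdot\,).
\]
With graded commutators, $[\db_z,H]=1-\Pi$, where $\Pi$ is the convolution with a \emph{smooth} radial function supported in $|z|\leq\varepsilon$. The operator $H$ commutes with $\M U(n)$. Its fibrewise action is therefore independent of the unitary frame, and $[\nabla'',H]=0$. Set
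\[
\Theta=1-[\db,H]=\Pi-[A,H],\qquad u=\Theta^{n+1}\delta.
\]
Then $\delta-u=\db\sum_{k=0}^nH\Theta^k\delta$. All these currents are supported in $|z|\leq(n+1)\varepsilon$, so they extend by zero to $M\times_SM$, and $u$ represents $\mu$.

The operator $[A,H]$ lowers the degree in $\zeta$ by one, so $[A,H]^{n+1}\delta=0$. Every other term in the expansion of $u$ contains $\Pi$, and $A$ and $H$ preserve smoothness. Thus $u$ is smooth. We restrict it to the diagonal by setting $z=0$ and $\zeta=0$, and find that $\mu_{|M}$ is represented by
\begin{equation}\label{kernel}
(-1)^n\sum_{k=0}^n\Bigl([A,H]^k\,\Pi\,[A,H]^{n-k}\,(\delta_0\otimes1_\eee)\Bigr)_{|z=0}.
\end{equation}

\smallskip
\emph{Step 3: symmetry.} Let $V=\C^n$, and let $\mathfrak a$ be the space of scalar holomorphic differential operators of order at most one on the unit ball. At a point of $M$, the operator $A$ is a finite sum of products of a $(0,1)$-covector, a matrix and an element of $\mathfrak a$. So \eqref{kernel} equals $\Phi(A,\dots,A)\,1_\eee$, where covectors and matrices are multiplied in order, and
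\[
\Phi\colon\mathfrak a^n\to\Lambda^nV^*
\]
is a continuous $\M U(n)$-equivariant multilinear map depending only on $G$.

By \eqref{taylor}, the Taylor expansion of $A$ reads $\sum_{k\geq1}A_k$, where $A_k$ comes from the terms of degree $k+1$ of $v$ and of degree $k$ of $m$. The centre of $\M U(n)$ acts with weight $-k$ on $A_k$ and with weight $-n$ on $\Lambda^nV^*$. Hence $\Phi(A_{k_1},\dots,A_{k_n})$ vanishes unless $k_1+\dots+k_n=n$, which forces every $k_i$ to be $1$. Only $R$ and $F$ contribute.

The first fundamental theorem of invariant theory \cite{We} says that the $\M U(n)$-invariant linear forms on $V^{\otimes a}\otimes(V^*)^{\otimes a}$ are spanned by the complete contractions. So $\Phi(A_1,\dots,A_1)$ is a universal linear combination of terms built as follows: take $n$ factors $R^i_{jk}$ or $F_j$, alternate $n$ of the lower indices, and contract the other lower indices with the upper ones.

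As $R^i_{jk}$ is symmetric, each factor of a nonzero term carries at most one alternated index. There are $n$ factors, so each carries exactly one. The remaining indices join the factors $R$ in cycles, and the term is a multiple of
\[
\tr(R^{k_1})\cdots\tr(R^{k_l})\,F^{\,n-j},\qquad k_1+\dots+k_l=j.
\]
Since $\at\ww=-{}^t(\at\eee)-\tr\at T$, the proposition follows.
\end{proof}

\section{Deligne cohomology}\label{del}

The groups $\M H^\bullet_{\M D}(\,\cdot\,,\Q(k))$ are the hypercohomology groups of the complex
\[
\Q_{\M D}(k)=[(2i\pi)^k\Q\to\oo\to\dots\to\Omega^{k-1}],
\]
which starts in degree zero. In particular $\M H^2_{\M D}(S,\Q(1))=\M H^1(S,\oo/2i\pi\Q)$, and $\M c_1^{\M D}$ is the natural map from $\Pic(S)=\M H^1(S,\oo/2i\pi\Z)$ to this group. The differential $\Omega^{k-1}\to\Omega^k$ induces a ring morphism $\beta\mapsto\beta^{\M H}$ to Hodge cohomology, which respects Chern classes \cite{EV}. We denote by $\iota$ the contraction with $\partial/\partial t$, a derivation of the Hodge rings of $M$ and $S$. For $\beta\in\M H^2_{\M D}(S,\Q(1))$ we have $\iota\beta^{\M H}=\pm\partial_t\beta$, where $\partial_t\beta\in\M H^1(S,\oo)$ is obtained by differentiating a cocycle.

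The Gysin map $g_*$ with values in $\M H^2_{\M D}(S,\Q(1))$ comes from a morphism
\[
\M Rg_*\Q_{\M D}(n+1)[2n+1]\to\oo_S/2i\pi\Q
\]
given on forms by $(2i\pi)^{-n}\int_{M/S}$, see \cite{EZ}. It commutes with restriction to $Y\times\{t\}$ and with $\beta\mapsto\beta^{\M H}$. Indeed, the source has no cohomology in positive degrees, and its $\mathcal H^0$ is a quotient of $\M R^ng_*\Omega^n_M$. A morphism from it to a sheaf is thus determined by its effect on $\M R^ng_*\Omega_M^n$. There the two assertions say that fibre integration commutes with restriction and with $\partial$.

\medskip
Fix a countable cover $(U_i)$ of $Y$ by coordinate balls. The sets $U_i$ and $U_i\times\Delta$ are Stein and contractible, so all the groups $\M H^1$ below are computed by \v Cech cocycles on these covers. We topologize $\M H^1(Y,\oo_Y)$ as a quotient of the Fr\'echet space of cocycles.

\begin{definition}[cf. \cite{G3}]
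A map $\Delta\to\M H^1(Y,\oo_Y)$ is \emph{holomorphic} if it is locally given by cocycles depending holomorphically on $t$. Its image under the exponential map is an \emph{analytic curve} in $\Pic^0(Y)$.
\end{definition}

Integration in $t$ commutes with the \v Cech differential. It defines linear maps
\[
\textstyle\int_0^t\colon\M H^1(S,\oo_S)\to\M H^1(Y,\oo_Y)
\]
whose values are holomorphic in $t$. Let $\Lambda$ be $2i\pi\Z$ or $2i\pi\Q$, and let $\beta\in\M H^1(S,\oo/\Lambda)$. The fundamental theorem of calculus, applied to a cocycle, gives
\begin{equation}\label{ftc}
\beta_{|Y\times\{t\}}-\beta_{|Y\times\{0\}}=\textstyle\int_0^t\partial_t\beta\qquad\text{in }\M H^1(Y,\oo/\Lambda).
\end{equation}

\begin{lemma}\label{unique}
Let $b\colon\Delta\to\M H^1(Y,\oo_Y)$ be holomorphic, with $b(0)=0$ and with values in the image of $\M H^1(Y,2i\pi\Q)$. Then $b$ takes its values in the closure of zero.
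\end{lemma}

\begin{proof}
We adapt the countability argument of \cite{G3}. A continuous linear form $\ell$ on $\M H^1(Y,\oo_Y)$ depends only on the restriction of a cocycle to finitely many compact subsets of the sets $U_i\cap U_j$. Locally constant cocycles with values in $2i\pi\Q$ have only countably many such restrictions. So the holomorphic function $\ell\circ b$ has countable image, and it vanishes identically. We conclude by the Hahn--Banach theorem.
\end{proof}

\section{Proof of the theorems}\label{pf}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{jacobi}, formula \eqref{push}, Lemma \ref{lef} and Proposition \ref{local} give
\[
\partial_t\lambda=\pm\sum_{j=0}^n\int_{M/S}Q_j\cdot\tr\bigl(\kappa(\eee)\,(\at\eee)^{n-j}\bigr).
\]
The Chern character in Hodge cohomology is the trace of the exponential of the absolute Atiyah class, taken with the appropriate sign. Hence $\iota\,\M{ch}^{\M H}_{k+1}(\eee)$ maps to $\pm\tr(\kappa(\eee)(\at\eee)^k)/k!$ in the cohomology of relative forms. Moreover $\iota$ commutes with $g_*$, and it kills the Chern classes of $T$, which come from $X$. After multiplying each $Q_j$ by a universal constant, we obtain
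\begin{equation}\label{univ}
\iota\,\M c_1^{\M H}(\lambda)=\iota\,[g_*\{\M{ch}^{\M H}(\eee)\,Q(T)\}]^{(2)},
\end{equation}
where $Q=Q_0+\dots+Q_n$ is a polynomial in Chern classes which depends only on $n$.

To identify $Q$, let $Y$ be an elliptic curve $E$, and let $\mathcal P=\exp(t\eta)\in\Pic(E\times\Delta)$ with $0\neq\eta\in\M H^1(E,\oo_E)$. Let $L$ be a line bundle on a compact manifold $Z$ of dimension $n$. Take $X=E\times Z$ and $\eee=\mathcal P\boxtimes L$. Then $\lambda=\mathcal P^{\chi(Z,L)}$ and $\iota\,\M c_1^{\M H}(\mathcal P)=\pm\eta\neq0$, so \eqref{univ} becomes
\[
\chi(Z,L)=\int_Ze^{\M c_1(L)}\,Q(\M T_Z).
\]
Now let $Z=Z'\times E^{n-j}$, where $Z'$ is a product of projective spaces of total dimension $j\leq n$. Let $L$ be the product of line bundles of degree one on the elliptic factors. We get $\int_{Z'}Q_j(\M T_{Z'})=1$. The Todd polynomial $\M{td}_j$ also has the value $1$ on every such $Z'$, because the coefficient of $x^k$ in $(x/(1-e^{-x}))^{k+1}$ is $1$ \cite[\S1]{H}. A polynomial of weight $j$ in Chern classes is determined by its values on these products \cite[Theorem 16.7]{MS}. Thus $Q_j=\M{td}_j$ for $j\leq n$.

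Return to the general case, and put
\[
r=[g_*\{\M{ch}^{\M D}(\eee)\,\M{td}^{\M D}(T)\}]^{(2)}\in\M H^2_{\M D}(S,\Q(1)).
\]
By \S\ref{del}, this class restricts to $r_t$ on $Y\times\{t\}$. Since $\iota$ kills $\M{td}_{n+1}(T)$, formula \eqref{univ} says that $\partial_t\lambda=\partial_tr$. Define the analytic curve
\begin{equation}\label{explicit}
\alpha(t)=\exp\textstyle\int_0^t\partial_tr.
\end{equation}
Formula \eqref{ftc} for $r$ gives $\M c_1^{\M D}(\alpha(t))=r_t-r_0$. The same formula for $\lambda$ gives $\alpha(t)=\lambda_t-\lambda_0$. This proves (i).

If another analytic curve satisfies \eqref{char}, its difference with $\alpha$ has a holomorphic lift $b$ with $b(0)=0$. Each $b(t)$ maps to zero in $\M H^1(Y,\oo/2i\pi\Q)$, so it comes from $\M H^1(Y,2i\pi\Q)$. Lemma \ref{unique} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Wold \cite{Wo} constructed a non-Stein manifold $B$ which is an increasing union of open sets $B_k\simeq\C^2$. By \cite{Ma}, an increasing union of Stein manifolds with $\M H^1(\oo)=0$ is Stein. So there is a nonzero class in $\M H^1(B,\oo_B)$. On the cover $(B_k)$ it is given by a sequence $\eta_k\in\oo(B_k)$, the coboundaries being the sequences $(h_k-h_{k+1})$ with $h_k\in\oo(B_k)$. As $B$ is simply connected, the exponential $N$ of this class has infinite order in $\Pic(B)$.

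Choose $\varepsilon_k>0$ such that $\sum_{k\geq j}\varepsilon_k|\eta_k|$ converges locally uniformly on $B_j$ for every $j$. By Runge's theorem there are polynomials $p_k$ with $p_k(0)=1$ and $|p_k|\leq\varepsilon_k$ on
\[
\{\rho e^{i\vartheta}:\ 1/k\leq\rho\leq1,\ 0\leq\vartheta\leq2\pi-1/k\}.
\]
The exponential of $(p_k(t)\eta_k)$ is a line bundle $\mathcal N$ on $B\times\Delta$ with $\mathcal N_0=N$. Each $t\neq0$ lies in all but finitely many of the above sets. So the series $h_j=\sum_{k\geq j}p_k(t)\eta_k$ converge, and $\mathcal N_t$ is trivial.

Let $\pi\colon Y\to B$ be the complement of the zero section in $N^2$. The tautological section $\xi$ trivializes $\pi^*N^2$. Suppose that $\pi^*N$ had a nowhere vanishing section $s$, with winding number $d$ on the fibres. Then $s\xi^{-d}$ would have a logarithm on each fibre. The exponential of the constant Laurent coefficient of this logarithm would trivialize $N^{1-2d}$, which is impossible. So $\pi^*N$ has order two.

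The pullback of $\mathcal N$ to $Y\times\Delta$ is the required bundle. For $f=\M{id}_Y$ all the classes $r_t$ vanish. Both the zero curve and the nonzero analytic curve $t\mapsto\lambda_t-\lambda_0$ therefore satisfy \eqref{char}.
\end{proof}

\end{document}
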